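# Tame or feral: a polynomial dichotomy for minimal separators, and independent sets in creature-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every hereditary graph class definable in CMSO₂ either has polynomially many minimal separators or contains arbitrarily large graphs with exponentially many. Previously this was known only with a quasi-polynomial upper bound. We also show that the dichotomy fails for general induced-minor-closed classes, disproving a conjecture of Gartland and Lokshtanov. Our main tool is a decomposition theorem for $k$-creature-free graphs. It also gives a polynomial-time algorithm for Maximum Weight Independent Set on these graphs, although they can have exponentially many minimal separators.

## 1. Introduction

A set $S$ is a *minimal separator* of a graph $G$ if $G-S$ has two components $A,B$ with $N(A)=N(B)=S$. Such components are called *full*. A class is *tame* if its $n$-vertex graphs have $n^{O(1)}$ minimal separators. It is *feral* if, for some $\gamma>1$ and arbitrarily large $n$, it contains an $n$-vertex graph with at least $\gamma^n$ minimal separators. Maximum Weight Independent Set (MWIS), Feedback Vertex Set and many other problems are polynomial-time solvable on tame classes [7].

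A *$k$-creature* [1] consists of disjoint vertex sets $A$, $X=\{x_1,\dots,x_k\}$, $Y=\{y_1,\dots,y_k\}$ and $B$ such that:

- $A$ and $B$ are connected, $X\subseteq N(A)$ and $Y\subseteq N(B)$;
- the edges between $A\cup X$ and $B\cup Y$ are exactly $x_1y_1,\dots,x_ky_k$.

### Previous results

Some hereditary classes are neither tame nor feral [8, 9]. The dichotomy was known for two kinds of classes:

- those defined by finitely many forbidden induced subgraphs (Gajarský et al. [8], building on Gartland and Lokshtanov [9]);
- those defined by one forbidden induced minor or induced topological minor (Milanič and Pivač [11]).

Both results use the theorem of [8] that $k$-creature-free graphs with no large skinny ladder as an induced minor form a tame class. Excluding creatures alone does not suffice [9]. Milanič and Pivač ask about larger finite sets of forbidden structures.

The most general previous result is due to Gartland and Lokshtanov [10]: a hereditary class definable in counting monadic second-order logic is either feral or has at most $2^{\log^{O(1)}n}$ minimal separators. They also conjectured the tame/feral dichotomy for all induced-minor-closed classes ([9, Conjecture 4]; see also the conclusion of [8]).

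### New results

**Theorem 1.** *Every hereditary graph class defined by a CMSO₂ sentence is tame or feral.*

This covers every class defined by finitely many forbidden induced subgraphs, induced minors, induced topological minors, topological minors or minors, in any combination. The proof identifies the two causes of ferality: large creatures, and the long *chains* defined in Section 4.

**Theorem 2.** *There is an induced-minor-closed class whose $n$-vertex graphs have $2^{O(\sqrt n)}$ minimal separators, and in which infinitely many graphs have $2^{\Omega(\sqrt n)}$. In particular, it is neither tame nor feral.*

**Theorem 3.** *For fixed $k$, MWIS is polynomial-time solvable on $k$-creature-free graphs. More generally, fix $k$, $\Delta$ and a CMSO₂ sentence $\varphi$. In a vertex-weighted $k$-creature-free graph, one can find in polynomial time a heaviest set $F$ such that $G[F]$ has maximum degree at most $\Delta$ and satisfies $\varphi$, if one exists.*

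To my knowledge, no polynomial algorithm for MWIS on creature-free graphs was known. These graphs have balanced separators dominated by boundedly many vertices [10], but that property alone is compatible with NP-hardness [6]. So is excluding a planar induced minor [3].

Section 3 constructs a polynomial family of bags from which every bounded-degree induced subgraph obtains a suitable tree decomposition. Section 4 encodes minimal separators by such subgraphs and counts them with a rank argument. Section 5 completes the proof of Theorem 1, and Section 6 proves Theorem 2.

## 2. Preliminaries

Graphs are finite and simple, with $V=V(G)$ and $n=|V|$. Connected sets are nonempty, and components are vertex sets. We write $N(X)$ and $N[X]$ for open and closed neighbourhoods. A set $X$ *dominates* $Y$ if $Y\subseteq N(X)$. Two vertices *touch* if they are equal or adjacent. Two sets are *anticomplete* if no vertex of one touches a vertex of the other.

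A *pair* $(A,B)$ consists of two anticomplete connected sets. Pairs $(A,B)$ and $(A',B')$ *conflict within $U$* if some $x\in(A\cup A')\cap U$ touches some $y\in(B\cup B')\cap U$. For $U=V$ we simply say that they *conflict*.

**Observation 4.** *A graph with $q$ pairwise conflicting pairs has at least $q/n^2$ minimal separators.*

*Proof.* The pairs extend to distinct inclusion-maximal pairs. A maximal pair $(A,B)$ has $N(A)=N(B)$, and is determined by this minimal separator and two vertices. ∎

A *boundaried graph* is a graph with an ordered list of boundary vertices. Its other vertices form its *interior*. It is glued to other graphs only along its boundary. Two boundaried graphs are *$\varphi$-equivalent* if their boundaries induce the same ordered graph, and replacing one by the other never changes the truth of $\varphi$. We use one fact about CMSO₂.

**Fact 5** (Courcelle [5]). *For each CMSO₂ sentence $\varphi$ and each $c$, there are finitely many $\varphi$-equivalence classes of graphs with at most $c$ boundary vertices.*

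Until the end of Section 4, $G$ is $k$-creature-free and $k\ge2$.

**Lemma 6.** *Let $A_1,\dots,A_m$ be connected sets with a common vertex $a$, all anticomplete to a connected set $B$. Then fewer than $k$ of them together dominate $N(B)\cap\bigcup_iN(A_i)$.*

*Proof.* Pass to a minimal dominating subfamily, and suppose $m\ge k$. For each $i$, some $y_i\in N(B)$ has a neighbour in $A_i$ and in no other $A_j$. Let $P_i$ be a shortest path in $A_i$ from $a$ to a neighbour $x_i$ of $y_i$. Then $\bigcup_{i\le k}(P_i-x_i)$, $\{x_1,\dots,x_k\}$, $\{y_1,\dots,y_k\}$ and $B$ form a $k$-creature. ∎

A *trace* is a set $N(v)\cap N(B)$, where $B$ is connected and anticomplete to the vertex $v$.

**Lemma 7.** *Let $(C,B)$ be a pair and let $A\subseteq C$ be connected. Suppose every vertex of $C$ is within distance $r$ of $A$ in $G[C]$. Put $Y=(N(C)\cap N(B))\setminus N(A)$.*

*(a) $Y$ is dominated by at most $r(k-1)$ vertices of $C\setminus A$.*

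*(b) If $r=1$, $C\setminus A\subseteq F$ and $G[F]$ has maximum degree at most $\Delta$, then $|Y\cap F|\le k\Delta$.*

*(c) If $G[C]$ has radius at most 2, then $N(C)\cap N(B)$ is a union of at most $2k$ traces.*

*Proof.* For (a), apply Lemma 6 to the sets $A\cup P$, where $P$ is a path in $C$ of length at most $r$ starting in $A$. Part (b) follows. For (c), let $A$ consist of a centre of $C$. ∎

The counting statement in the next lemma is essentially from [9].

**Lemma 8.** *There are at most $n^{k+1}$ traces, and they can be listed in polynomial time.*

*Proof.* Fix $v$ and $b$, and consider the traces $N(v)\cap N(B)$ with $b\in B$. Suppose they shatter a $k$-set $X$. Then there are such sets $B_x$, for $x\in X$, with $N(B_x)\cap X=\{x\}$. This contradicts Lemma 6, with $\{v\}$ in the role of $B$. By the Sauer–Shelah lemma there are at most $n^{k-1}$ of these traces.

Let $Z_0,Z_1\subseteq N(v)$. One of these traces avoids $Z_0$ and contains $Z_1$ exactly when $b$ lies in a component of $G-N[Z_0\cup\{v\}]$ that dominates $Z_1$. Backtracking therefore lists them with polynomial delay. ∎

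A set $\Omega$ is a *potential maximal clique* (PMC) if:

- no component $D$ of $G-\Omega$ has $N(D)=\Omega$;
- any two nonadjacent vertices of $\Omega$ lie in $N(D)$ for some component $D$ of $G-\Omega$.

Call a PMC *tight* if any two of its nonadjacent vertices have a common neighbour outside it.

**Lemma 9.** *(a) For every component $D$ of $G-\Omega$, where $\Omega$ is a tight PMC, some connected set of radius at most 1 is anticomplete to $D$ and dominates $N(D)$.*

*(b) The tight PMCs can be listed in polynomial time.*

*Proof.* (a) Choose $v\in\Omega\setminus N(D)$ and take $C=\{v\}\cup(N(v)\setminus\Omega)$.

(b) For connected $D'\subseteq D$ we have $N(D')\cap\Omega=N(D')\cap N(C)$, which is a union of at most $2k$ traces. We now follow the vertex-by-vertex method of Bouchitté and Todinca [4]. Order $V$ as $v_1,\dots,v_n$. Put $V_i=\{v_1,\dots,v_i\}$, $G_i=G[V_i]$ and $\Omega_i=\Omega\cap V_i$. Let $i\ge0$ be least such that $\Omega_j$ is a PMC of $G_j$ for all $j\ge i$.

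If $X\cup\{a\}$ is a PMC of a graph and $a\notin X$, then $X$ is not a PMC of that graph: after deleting $X$, the component containing $a$ dominates $X$. So $\Omega$ can be recovered from $(i,\Omega_i)$, one vertex at a time. It remains to list candidates for $\Omega_i$. Assume $i>0$, so that $\Omega_{i-1}$ is not a PMC of $G_{i-1}$.

If $v_i\in\Omega$, the first condition fails. Thus $\Omega_i=\{v_i\}\cup(N(D')\cap\Omega\cap V_i)$ for some connected $D'$ disjoint from $\Omega$.

If $v_i\notin\Omega$, the second condition fails, say for $u,v$. Then the only component of $G_i-\Omega_i$ adjacent to both is the component $D_0$ containing $v_i$. Let $B$ consist of $v$ and all other components adjacent to $v$. Every vertex of $\Omega_i\setminus N(D_0)$ lies in $N(B)$. It is also adjacent to $u$, or to a component $D'\ne D_0$ adjacent to $u$. Lemma 6, applied to the sets $\{u\}\cup D'$, gives components $D_1,\dots,D_m$ with $m<k$ and
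$$\Omega_i=V_{i-1}\cap\Big((N(u)\cap N(B))\cup\bigcup_{j=0}^m(N(D_j)\cap\Omega)\Big).$$
The right side lies in $\Omega$ because $u,v$ have no common neighbour in $V_{i-1}\setminus\Omega$.

In both cases, $\Omega_i$ is specified by $i$ and $O(k^2)$ traces. ∎

Let $\mathcal D_0$ consist of $\emptyset$, $V$, the singletons, the traces and the tight PMCs. Obtain $\mathcal D_{d+1}$ from $\mathcal D_d$ by adding, for all $X,Y\in\mathcal D_d$, the sets $X\cup Y$, $X\cap Y$, $X\setminus Y$, $N(X)$ and the components of $G[X]$. The members of $\mathcal D_d$ have *depth at most $d$*. For fixed $k$ and $d$, this family has polynomial size and can be computed in polynomial time.

## 3. The decomposition theorem

A *step* at a connected set $R$ is a nonempty set $T\subseteq R$. Its *bag* is $N(R)\cup T$, and its *children* are the components of $G[R\setminus T]$. Each child is a component of $G$ minus the bag.

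A *decomposition* of $R$ is a rooted tree of *regions*, obtained from the root $R$ by repeatedly taking steps. A region at which no step is taken is *open*. The decomposition is *complete* if no region is open. Any two regions are nested or anticomplete.

**Theorem 10.** *For all $k,\Delta$ there is $c$ with the following property. Let $G$ be connected and $k$-creature-free, and let $G[F]$ have maximum degree at most $\Delta$. Then $V$ has a complete decomposition in which every bag has depth at most $c$ and contains at most $c$ vertices of $F$.*

Fix $G$ and $F$, assume $\Delta\ge1$, and put $M=4k^2\Delta$. In this section, constants in $O(1)$ depend only on $k$ and $\Delta$.

A connected set $R$ is a *block* if it has a *witness*: a connected set that is anticomplete to $R$ and dominates $N(R)$. The *load* of $R$ is $|F\cap N(R)|$. We call $R$ *light* if its load is less than $M$.

**Lemma 11.** *Let $R$ be a block and $Z=F\cap N(R)$. Every component $W$ of $G[R\setminus N(Z)]$ is a block of load at most $k\Delta$.*

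*Proof.* If $D$ witnesses $R$, then $D\cup Z$ witnesses $W$. The set $F\cap N(W)$ lies in $R$, so it avoids $N(D)$. Apply Lemma 7(b) to $D\subseteq D\cup Z$ and $W$. ∎

The next lemma is the central one. It prevents depth from accumulating.

**Lemma 12.** *There is $d_0=O(1)$ such that every light block $R$, of depth at most $d$, has a decomposition in which:*

- *all regions are light blocks;*
- *all bags have depth at most $d+O(1)$ and contain $O(1)$ vertices of $F$;*
- *all open regions have depth at most $d_0$.*

*Proof.* After at most one step, given by Lemma 11, we may assume that $R$ has load at most $k\Delta$.

Let $D$ be an inclusion-minimal witness. If $|D|=1$, then $N(R)$ is a trace and we leave $R$ open. Otherwise we use a device from [8]. Choose $u\in D$ such that $D'=D\setminus\{u\}$ is connected. By minimality there is $z\in N(R)\setminus N(D')$. Thus $D'$ is anticomplete to $R\cup\{z\}$.

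*Layers.* Put $K_{-1}=\emptyset$ and define
$$A_0=\{z\},\qquad K_j=A_j\cup(N(A_j)\cap F\cap R),\qquad A_{j+1}=K_j\cup(N(K_j)\cap R).$$
A *level-$j$ set* is a component $W$ of $G[R\setminus A_j]$. Write $\partial W=N(W)\cap A_j$, so that $N(W)\subseteq N(R)\cup\partial W$. The set $D\cup K_{j-1}$ witnesses $W$.

For $j\ge1$, the set $\partial W$ is dominated by a set $X\subseteq K_{j-1}$ of at most $2k$ vertices. For $j\ge2$ this is Lemma 7(a) applied to $K_{j-2}\subseteq K_{j-1}$ and $W$, since $\partial W$ avoids $N(K_{j-2})$. For $j=1$, apply it to $\{z\}\subseteq K_0$ and add $z$. Hence
$$\partial W=R\cap\bigcup_{x\in X}(N(x)\cap N(W)),$$
and $W$ has depth at most $d+O(1)$.

No vertex of $F\cap\partial W$ lies in $N(A_{j-1})$. So Lemma 7(b), applied to $A_{j-1}\subseteq K_{j-1}$, gives $|F\cap\partial W|\le k\Delta$. Thus $W$ has load at most $2k\Delta$.

For $j=0$ we have $W=R$, and we put $X=\partial W=\{z\}$.

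*The step at a level-$j$ set $W$.* For $x\in X$ put
$$C'_x=\{x\}\cup(N(x)\cap\partial W),\qquad C_x=C'_x\cup(N(C'_x)\cap F\cap W),$$
and let $C=\bigcup_xC_x$. Each $C_x$ has radius at most 2, and $K_j\cap N[W]\subseteq C\subseteq K_j$. The level-$(j+1)$ sets inside $W$ are therefore the components of $G[W\setminus N[C]]$.

Let $S'=(N(R)\cap N(D'))\setminus N(C)$. Let $E$ be the union of $D'$, $S'$ and those level-$(j+1)$ sets inside $W$ that have a neighbour in $S'$. Then $E$ is connected and anticomplete to $C$. Define
$$T=W\cap N(E).$$
A vertex of $W\setminus N[C]$ with a neighbour in $E$ belongs to $E$. Hence $T=W\cap N(C)\cap N(E)$.

By Lemma 7(c), applied to each $C_x$, the set $N(C)\cap N(E)$ is a union of at most $4k^2$ traces. No vertex of $F\cap T$ has a neighbour in any $C'_x$, so Lemma 7(b) gives $|F\cap T|\le2k^2\Delta$.

Take the step $T$ if it is nonempty. Its bag satisfies the required bounds. Each component of $G[W\setminus T]$ is either a level-$(j+1)$ set contained in $E$, or is anticomplete to $E$. Continue recursively at the former and leave the latter open. If $T=\emptyset$, then $W$ itself is of the latter kind, because it meets $N[C]$.

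*The open regions.* Let $U$ be a region left open at this point. It is witnessed by $D\cup E\cup K_{j-1}$, and its load is at most $2k\Delta+2k^2\Delta<M$. We claim that $N(U)$ is contained in
$$Y=(N(u)\cap N(R))\ \cup\ (N(C)\cap N(E))\ \cup\ \bigcup_{x\in X}(N(x)\cap N(W)),$$
where the last union is omitted for $j=0$.

Clearly $T\cup\partial W\subseteq Y$. Let $s\in N(U)\cap N(R)$ be nonadjacent to $u$. Then $s\in N(D')$. Also $s\notin E$, since $U$ is anticomplete to $E$. So $s\in N(E)$ and $s\notin S'$, and the latter gives $s\in N(C)$. This proves the claim.

The set $Y$ is disjoint from $U$, so $U$ is a component of $G-Y$. As $Y$ is a union of $O(k^2)$ traces, the depth of $U$ is bounded independently of $d$. ∎

Lemma 12 might take no step, so we also need a way to make progress. Let $H$ be obtained from $G$ by joining any two vertices that have at least $M$ common neighbours in $F$. No new edge has an end in $F$, so a clique of $H$ contains at most $\Delta+1<M$ vertices of $F$. Moreover,
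$$N_H(W)=N(W)\quad\text{whenever }|F\cap N(W)|<M.\tag{1}$$

**Lemma 13.** *Let $z,z'$ be distinct and nonadjacent in $H$. Let $R$ be either $V$ or a light block with $z,z'\in N(R)$, and let $R$ have depth at most $d$. There is a step at $R$ whose bag has depth at most $d+O(1)$ and $O(1)$ vertices of $F$, and whose children are light blocks. No child has both $z$ and $z'$ in its closed neighbourhood.*

*Proof.* Let $C=\{z\}\cup((F\cap R\cap N(z))\setminus N(z'))$. Let $B$ be the component of $G[(R\cup\{z'\})\setminus N[C]]$ containing $z'$. Put
$$T_0=R\cap N(B)=R\cap N(B)\cap N(C).$$
This set is nonempty because $G[R\cup\{z,z'\}]$ is connected. It has depth at most $d+O(1)$ by Lemma 7(c). A vertex of $F\cap T_0$ adjacent to $z$ is also adjacent to $z'$. So $|F\cap T_0|<M+k\Delta$ by Lemma 7(b).

Let $D$ witness $R$, with $D=\emptyset$ if $R=V$. A component $W$ of $G[R\setminus T_0]$ is either contained in $B$ or anticomplete to $B$. In the first case $D\cup C$ witnesses $W$, and $z\notin N[W]$. In the second case $D\cup B$ witnesses $W$, and $z'\notin N[W]$.

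Put $Z=F\cap(N(R)\cup T_0)$ and take the step $T_0\cup(R\cap N(Z))$. Its children are obtained by applying Lemma 11 to each such $W$. ∎

**Lemma 14.** *Let $R$ be a light block such that $S=N(R)$ is a clique of $H$. There is a set $\beta$ of depth $O(1)$, with $O(1)$ vertices of $F$, such that $S\subseteq\beta$, $\beta\cap R\ne\emptyset$, and all components of $G-\beta$ are light blocks.*

*Proof.* Call $Q\subseteq V$ *prime* if $H[Q\setminus K]$ is connected or empty for every clique $K$ of $H$, including the empty clique. We use two facts.

(i) If a prime set meets $W$, and $N_H(W)$ is a clique of $H$, then the prime set lies in $N_H[W]$. This is immediate.

(ii) If $K$ is a clique of $H$, $H[W]$ is connected and $K\subseteq N_H(W)$, then $K\cup W'$ is prime for some nonempty $W'\subseteq W$.

For (ii), work in $H$ and take a minimal connected $W'\subseteq W$ dominating $K$. Suppose that deleting a clique disconnects $K\cup W'$. One resulting component $Y$ is disjoint from $K$. It is not all of $W'$, since $W'$ dominates $K$. The neighbours of $Y$ in $K\cup W'$ thus form a clique that meets $W'$. So $W'\setminus Y$ is connected and dominates $K$, contradicting minimality.

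By (ii), there is a maximal prime set $Q$ that contains $S$ and meets $R$.

Suppose first that $Q$ is a clique of $H$. By (ii) and maximality, no component of $G-Q$ dominates $Q$. Since $|Q\cap F|<M$, any two vertices of $Q$ nonadjacent in $G$ have a common neighbour outside $Q$. So $Q$ is a tight PMC, and $\beta=Q$ works by Lemma 9(a).

Otherwise, choose $z,z'\in Q$ nonadjacent in $H$, and build an auxiliary decomposition of $V$ as follows. Start with Lemma 13 for $z,z'$. Apply Lemma 12 to each child. Apply Lemma 13 to each resulting open region whose neighbourhood is not a clique of $H$, and continue alternating the two lemmas.

Lemma 13 is used only at sets of depth at most $d_0$. So all bags have depth $O(1)$ and $O(1)$ vertices of $F$. All non-root regions are light blocks, and the neighbourhood of each final open region is a clique of $H$.

No non-root region has both $z$ and $z'$ in its closed neighbourhood. By (1) and (i), a non-root region whose neighbourhood is a clique of $H$ therefore misses $Q$. In particular, open regions miss $S$, and $R$ is not a region.

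Let $W$ be a minimal region meeting $S$, and let $\beta$ be its bag. By (1), $S\subseteq N[W]$. As $S$ meets no child of $W$, we get $S\subseteq\beta$. A vertex of $S\cap W$ has a neighbour in $R$. So if $\beta\cap R$ were empty, $R$ would be a child of $W$, which is impossible.

Finally, consider a component of $G-\beta$ that is not a child of $W$. It is anticomplete to $W$ and has its neighbourhood in $N(W)$. Hence it is a light block with witness $W$. ∎

*Proof of Theorem 10.* If $H$ is complete, take the single step $V$. Otherwise start with Lemma 13 at $V$, and repeat the following round at each open region.

Apply Lemma 12. At each resulting open region $R$, take the step from Lemma 13 if $N(R)$ is not a clique of $H$. Otherwise take the step $\beta\cap R$ from Lemma 14.

Every round strictly shrinks the regions and ends with light blocks of depth at most $d_0+O(1)$. So the process terminates, and the bounds on the bags are the same in every round. ∎

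*Proof of Theorem 3.* Include the degree condition in $\varphi$, and first let $G$ be connected. We use the standard dynamic programme over a family of bags, as in [7].

Process the connected sets $R\in\mathcal D_{c+2}$ by increasing size. For each $F_0\subseteq N(R)$ with $|F_0|\le c$ and each $\varphi$-equivalence class, store the heaviest set $F_R\subseteq R$ found so far for which $G[F_0\cup F_R]$, with boundary $F_0$, lies in that class.

To fill these entries, try every $\beta\in\mathcal D_c$ with $N(R)\subsetneq\beta\subseteq N[R]$, and every $F_1\subseteq\beta$ with $|F_1|\le c$ and $F_1\cap N(R)=F_0$. Add the children $W$ one at a time, using their entries for $F_1\cap N(W)$. After each child, keep one heaviest solution per class with boundary $F_1$. Equivalence is preserved by gluing and by forgetting boundary vertices. By Fact 5, these operations are described by fixed finite tables.

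This takes polynomial time. By Theorem 10 and induction along the decomposition, every feasible $F$ is matched at $R=V$ by an equivalent set of at least the same weight. The components of a disconnected graph are combined in the same way as children. ∎

## 4. Counting minimal separators

The *state* of a set $X$ at a set $R$ is $X\cap N(R)$, together with its partition according to the components of $G[X\cap N[R]]$. Write
$$X[R\leftarrow X']=(X\setminus R)\cup(X'\cap R).$$
Both notions apply to tuples coordinatewise.

**Lemma 15** (splicing). *Let $X$ and $X'$ have the same state at $R$, and let $X''=X[R\leftarrow X']$.*

*(a) $X''$ has the state of $X$ at every set containing $R$ or anticomplete to $R$. It has the state of $X'$ at every subset of $R$.*

*(b) If $X$ and $X'$ are connected and intersect, then $X''$ is connected.*

*(c) Splicing two pairs with the same state at $R$ gives two anticomplete sets.*

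*Proof.* The set $X''$ agrees with $X$ outside $R$ and with $X'$ on $N[R]$. Every edge lies in one of these two parts, which gives (c). Paths in $X\cap N[R]$ between vertices of $N(R)$ can be replaced by paths in $X'\cap N[R]$, and conversely. This gives (a), and also (b) when $X$ meets $N(R)$. If $X$ misses $N(R)$ in (b), then $X$ and $X'$ are both inside $R$ or both outside it, so $X''$ is one of them. ∎

A *$t$-chain of width $c$* consists of two pairs $(A_0,B_0)$, $(A_1,B_1)$ and sets $R_0\supseteq\dots\supseteq R_t$ such that:

1. the two pairs have the same state at each $R_j$;
2. both $A_0$ and $B_0$ meet each $N(R_j)$, in at most $c$ vertices in total;
3. the pairs conflict within each $R_{j-1}\setminus R_j$.

Chains play the role that critters play in [10].

**Theorem 16.** *For every $k$ there is $c$ such that, for every $t$, the $k$-creature-free graphs with no $t$-chain of width $c$ form a tame class.*

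We may assume that $G$ is connected. Take $c$ from Theorem 10 with $\Delta=3k$.

### Skeletons

Give vertex $v_i$ weight $\omega(v_i)=2^{n+1}+2^i$. Distinct sets then have distinct weights, and smaller sets are lighter.

For each minimal separator $S$, fix two full components $\hat A,\hat B$ and vertices $a\in\hat A$, $b\in\hat B$. For $v\in\hat A$, the lightest connected subset of $\hat A$ containing $a$ and $v$ is a shortest path of $G[\hat A]$. By Lemma 6, some $k$ such paths $P_1,\dots,P_k$, with repetitions allowed, together dominate $S$. Choose $P_{k+1},\dots,P_{2k}$ in $\hat B$, starting at $b$, in the same way. The *skeleton* of $S$ is
$$\mathbf P=(A,B,P_1,\dots,P_{2k}),\qquad A=\bigcup_{i\le k}P_i,\quad B=\bigcup_{i>k}P_i.$$
It determines $S=N(A)\cap N(B)$. A vertex has at most three neighbours on a shortest path, so $F=A\cup B$ induces a graph of maximum degree at most $3k$.

Losing a factor of at most $n^{2k+2}$, we restrict attention to skeletons with fixed $a,b$ and fixed ends of every $P_i$.

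### Canonical trees and forks

Call a complete decomposition of a set $R$ *good for $F$* if its bags satisfy the bounds of Theorem 10. Fix a linear order on the subsets of $V$. Starting from $V$, always take the first step that begins a good decomposition of the current region. This defines the *canonical decomposition* for $\mathbf P$.

The regions that meet $F$ form the *canonical tree*. Each has at most $\rho=3kc+2$ children in this tree. Indeed, such a child contains a component of $G[F]$, or a vertex of $F$ adjacent to a vertex of $F$ in the bag.

The *move* of $\mathbf P$ at a region consists of:

- the step $T$ and the sets $P_i\cap T$;
- the children meeting $F$, and the states of $\mathbf P$ at them.

Over all skeletons, the number $m$ of possible triples (region, state, move) is polynomial in $n$.

A *fork* of $\mathbf P$ and $\mathbf P'$ is a region in both canonical trees at which they have the same state but different moves. All skeletons have the same state at $V$, and the moves determine the skeleton. So distinct skeletons have at least one fork.

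**Lemma 17.** *Let $R$ be a fork of $\mathbf P$ and $\mathbf P'$. Let $R'$ be empty, or a fork strictly inside $R$. Then $(A,B)$ and $(A',B')$ conflict within $U=R\setminus R'$.*

*Proof.* We first show that the skeletons differ on $U$. Suppose not, so that they agree on $N[R]\setminus R'$. In the canonical decomposition of $R$ for $\mathbf P$, replace the subtree at $R'$, if there is one, by the subtree for $\mathbf P'$. All other bags lie in $N[R]\setminus R'$, so the result is good for $F'$.

By this and the symmetric argument, both canonical decompositions take the same step at $R$. The skeletons agree on this step and meet the same children. By Lemma 15(a), they have the same states at those children. So the moves coincide, a contradiction.

Now suppose there is no conflict within $U$. Let $\mathbf P^*$ agree with $\mathbf P'$ on $U$ and with $\mathbf P$ elsewhere. By splicing at $R$ and then at $R'$, we see that $(A^*,B^*)$ is a pair. Also, each $P_i^*$ is connected and contains the two fixed ends.

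If $x\in A^*$ touched $y\in B$, then $x\notin A$ and $y\notin B^*$. This would be a conflict within $U$. So $A^*$ avoids $N[B]\supseteq S$, and therefore $A^*\subseteq\hat A$. Likewise $B^*\subseteq\hat B$.

The choice of $P_i$ now gives $\omega(P_i^*)\ge\omega(P_i)$, that is, $\omega(P_i'\cap U)\ge\omega(P_i\cap U)$. By symmetry equality holds. So $P_i'\cap U=P_i\cap U$ for all $i$, a contradiction. ∎

### Proof of Theorem 16

Put $s=t+2$ and $K=s\rho^s$. We claim that two skeletons with more than $K$ forks give a $t$-chain of width $c$.

If there are nested forks $R_0\supsetneq\dots\supsetneq R_s$, use them and the pairs of the two skeletons.

Otherwise there are more than $\rho^s$ inclusion-minimal forks. Consider the subtree of the canonical tree of $\mathbf P$ formed by these forks and their ancestors. Some root-to-leaf path contains $s$ branching nodes $R_0,\dots,R_{s-1}$. Call its leaf $R_s$. For $1\le j\le s$, choose a minimal fork $L_j$ inside a child of $R_{j-1}$ that is off this path. Splice $\mathbf P'$ into $\mathbf P$ at the pairwise anticomplete sets $L_1,\dots,L_s$, and use the resulting pair together with $(A,B)$.

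In both cases, Lemmas 15 and 17 show that the two pairs have equal states at every $R_j$ and conflict within every $R_{j-1}\setminus R_j$. They use at most $c$ vertices of each $N(R_j)$.

The union of their first sets is connected. Because of the first and last conflicts, it has vertices both inside and outside $R_j$ for $1\le j\le s-1$. So it meets $N(R_j)$, where the pairs agree. The same holds for their second sets. Thus $R_1,\dots,R_{s-1}$ give a $t$-chain, proving the claim.

We finish with a rank argument in the style of Graham–Pollak and Alon [2]. Let $f(\mathbf P,\mathbf P')$ be the number of forks. It is a bilinear form in the indicator vectors of the triples used by $\mathbf P$ and $\mathbf P'$. So the matrix $f$ has rank at most $m$.

If $G$ has no $t$-chain of width $c$, then $f$ is zero on the diagonal and takes values in $\{1,\dots,K\}$ elsewhere. The matrix with entries
$$\prod_{j=1}^K\big(j-f(\mathbf P,\mathbf P')\big)$$
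is then $K!$ times the identity. It is an entrywise product of $K$ matrices of rank at most $m+1$, so its rank is at most $(m+1)^K$. Hence $G$ has at most $n^{2k+2}(m+1)^K$ minimal separators. ∎

## 5. Both obstructions force ferality

Let $\mathcal C$ be a hereditary class defined by a CMSO₂ sentence $\varphi$. The use of finite-state replacement in this section follows [10].

**Lemma 18.** *If, for some $c$, graphs in $\mathcal C$ contain $t$-chains of width $c$ for every $t$, then $\mathcal C$ is feral.*

*Proof.* Take a long chain, and let $J\in\mathcal C$ be induced by its two pairs. Let $J_j$ be the part of $J$ in $N[R_j]$, with boundary $V(J)\cap N(R_j)$ ordered arbitrarily. By Fact 5, there are $i<j$ such that $J_i$ and $J_j$ are $\varphi$-equivalent and the states of $(A_0,B_0)$ correspond under the boundary orders.

Consider the pair $(A_0,B_0)$, and the pair obtained from it by using $(A_1,B_1)$ on $R_i\setminus R_j$. They have the same state at $R_i$, agree on $J_j$, and conflict within $R_i\setminus R_j$.

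Put $J^{(1)}=J$. Obtain $J^{(q+1)}$ from $J^{(q)}$ by replacing the innermost copy of $J_j$ with a copy of $J_i$. Then $J^{(q)}\in\mathcal C$, and it has at most $q|V(J)|$ vertices.

In each new copy of $J_i$ we may use either of the two pairs above. Both have the required state, and every component of their sets within $J_i$ meets the boundary. So, as in Lemma 15, every sequence of choices gives a pair. Different sequences conflict in a copy of $R_i\setminus R_j$. Thus $J^{(q)}$ has $2^q$ pairwise conflicting pairs, and Observation 4 applies. ∎

The corresponding statement for creatures is due to Gartland and Lokshtanov [9, 10]. We include a proof for completeness.

A *frame* consists of an induced path, its *core*, and further disjoint induced paths, its *legs*. One end of each leg is its *head* and the other is its *foot*; the two may coincide. The heads are exactly the leg vertices with a neighbour in the core. Every edge between different legs joins two heads.

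The *span* of a head is the least subpath of the core containing its neighbours there. A frame is *simple* if its core is one vertex or its spans are pairwise disjoint. An *$m$-theta* consists of two vertices joined by $m$ induced paths of length at least 3 with pairwise anticomplete interiors.

**Lemma 19.** *Let $A$ be connected and let $X\subseteq N(A)$ be sufficiently large in terms of $m$. Then $G[A\cup X]$ contains an $m$-theta, or a simple frame with $m$ legs and all feet in $X$.*

*Proof.* We first find a frame with any prescribed number $q$ of legs and all feet in $X$. A large clique in $X$ gives one, so by Ramsey's theorem we may assume that $X$ is independent.

Shrink $A$ to a minimal connected set dominating $X$, and take a breadth-first search tree of it. If a root-to-leaf path has $q$ neighbours in $X$, it is the required core. Otherwise the tree has many leaves. By minimality, each leaf is the only neighbour in $A$ of some vertex of $X$. So we may assume that all vertices $x_1,x_2,\dots$ of $X$ have degree one in $G[A\cup X]$.

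Put $L_1=\{x_1\}$ and $h_1=x_1$. Let $L_j$ be a shortest path in $G[A\cup X]$ from $x_j$ to a vertex $h_j$ with a neighbour in an earlier path. Only $h_j$ has such a neighbour. Join two indices if there is an edge between their paths. This gives a large connected graph, which contains a large induced star, induced path or clique.

Suppose pairwise anticomplete induced paths start at vertices of $X$ outside an induced path $C$, and each has a vertex touching $C$. Then their shortest initial segments with a neighbour in $C$ are the legs of a frame. This settles the three cases as follows.

- For a star, take the central $L_j$ as core.
- For a path, take as core an induced path through the corresponding sets $L_j$, from the first to the last. Use every second intermediate $L_j$.
- For a clique, Ramsey's theorem gives a large subclique of one of two kinds. Either all edges between its paths join vertices $h_j$, or $h_j$ has a neighbour in $L_i-h_i$ whenever $i<j$. Take its last $h_j$ as core, and use the earlier paths $L_i$ or $L_i-h_i$, respectively.

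Now suppose this frame yields no simple frame with $m$ legs. Then no $m+1$ heads form a clique, so we may assume the heads are independent. Also, no core vertex is adjacent to $m$ heads.

Let a subpath $P$ of the core dominate a set $Y$ of heads. No $m$ of their spans on $P$ are disjoint, so some $p\in P$ lies in at least $|Y|/m$ spans. All but at most $m$ of these heads have neighbours in both components of $P-p$. Set one component aside and repeat in the other with these heads.

For large $q$, we obtain $m^3$ pairwise anticomplete paths dominating the same $m$ heads. Shrink each to a minimal such path. It has two distinct ends, and each end is the only neighbour on the path of one of these heads. Some $m$ of the paths give the same two heads, and so form an $m$-theta. ∎

**Lemma 20.** *If graphs in $\mathcal C$ contain $k$-creatures for every $k$, then $\mathcal C$ is feral.*

*Proof.* Fix $m$ and take a very large creature. Apply Lemma 19, with a large parameter, to $(A,X)$. Then apply it to $B$ and the partners in $Y$ of the resulting feet. Delete the legs whose feet are left unmatched. We obtain an induced $m$-creature $J\in\mathcal C$ consisting of two simple frames with matched feet. If either application gives a theta, it contains a creature of this form too.

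Mark the feet, the heads and the ends of the spans. There are $O(m)$ marked vertices. The rest of $J$ has $O(m)$ components, each with at most three neighbours.

Regard each component, with its neighbours as boundary, as a boundaried graph. Replace it by a smallest $\varphi$-equivalent one whose interior is connected and dominates the boundary. By Fact 5, the result has $O(m)$ vertices. It lies in $\mathcal C$ and is still an $m$-creature.

In this creature, the $2^m$ pairs
$$\big(A\cup\{x_i:i\in I\},\ B\cup\{y_i:i\notin I\}\big),\qquad I\subseteq\{1,\dots,m\},$$
pairwise conflict. Apply Observation 4. ∎

*Proof of Theorem 1.* Suppose $\mathcal C$ is not feral. By Lemma 20, its graphs are $k$-creature-free for some $k\ge2$. Take $c$ from Theorem 16. By Lemma 18, for some $t$ they have no $t$-chain of width $c$. By Theorem 16, $\mathcal C$ is tame. ∎

## 6. Proof of Theorem 2

The graph $G_m$ has $m(m+2)$ *columns*, divided into $m$ consecutive *segments* of $m+2$ columns each. Column $i$ consists of the vertices $x_i^0,x_i^1,y_i$. For $e\in\{0,1\}$, the edges are:

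- $x_i^0x_i^1$;
- $y_ix_j^e$, whenever $|i-j|=1$;
- $x_i^ex_{i+1}^{1-e}$, whenever columns $i$ and $i+1$ lie in the same segment.

Let $\mathcal C$ consist of all induced minors of the graphs $G_m$.

*Lower bound.* Choose a colour in $\{0,1\}$ for each segment, and let $e(i)$ be the colour at column $i$. Let $A$ contain $x_i^{e(i)}$ for odd $i$ and $y_i$ for even $i$. Define $B$ with the parities exchanged. This gives $2^m$ pairwise conflicting pairs in a graph with $n=3m(m+2)$ vertices. By Observation 4, $G_m$ has $2^{\Omega(\sqrt n)}$ minimal separators.

*Upper bound.* Let $\Gamma$ be an $n$-vertex induced minor of $G_m$, with fixed branch sets. For each minimal separator of $\Gamma$, choose two full components $A,B$. Let $\tilde A,\tilde B$ be the unions of their branch sets. These form a pair in $G_m$, and each occupies an interval of columns.

Record four branch sets that attain the ends of the two intervals. This divides the separators into at most $n^4$ groups. Fix a group, and hence the two intervals. Let $I$ be their intersection, and let $I^+$ be the set of columns within distance one of both. Then $|I^+\setminus I|\le2$.

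Within the group, a separator is determined by the restriction of $(\tilde A,\tilde B)$ to $I^+$. Indeed, any conflict between two lifted pairs lies within $I^+$. So two pairs $(A,B)$, $(A',B')$ with equal restrictions do not conflict. Then $A'$ meets $A$ and avoids $N(B)=N(A)$, which gives $A'\subseteq A$. By symmetry $A'=A$.

In each column $i\in I$, one of $\tilde A,\tilde B$ contains only $y_i$, and the other contains a nonempty subset of $\{x_i^0,x_i^1\}$. By connectivity, these roles alternate along $I$. Fix one of the at most two ways of assigning them. By anticompleteness, the $x$-vertices used in a segment contained in $I$ all have one colour.

Call such a segment *free* if both colours occur on it among the pairs under consideration. Take two pairs that colour it differently, and one of its $m$ internal columns $i$. The branch set containing $y_i$ lies on the same side of both pairs, but no neighbour of $y_i$ does. So this branch set is $\{y_i\}$.

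Each free segment thus accounts for $m$ vertices of $\Gamma$. There are therefore at most $\min(m,n/m)\le\sqrt n$ free segments.

At most two segments lie partly in $I$, and each allows at most three restrictions to $I$. The columns of $I^+\setminus I$ allow $O(1)$ restrictions. Hence $\Gamma$ has $O(n^42^{\sqrt n})$ minimal separators. ∎
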